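\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\newcommand{\epr}{\hfill$\blacksquare$\medskip\par}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Multilevel Maurey approximation and optimal rates\\ of sparse estimation for every design}
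\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical optimal rates of sparse estimation and aggregation are worst-case over the design. For a particular design they can be too large by a power of the sample size. We study optimality for each design separately, in Gaussian regression with an arbitrary dictionary of $M$ functions. Least squares over an $\ell_1$ ball is shown to satisfy an oracle inequality with leading constant one. Its remainder exceeds the minimax risk \emph{of the given design} by a factor of order at most $(\log\log M)^{3/2}$, as soon as this risk is above the level $\sigma^2(\log M)/n$. The best previous factor for a polynomial-time estimator was logarithmic. A factor $\log\log M$ is unavoidable for every estimator. The proof rests on a multilevel version of Maurey's argument. For $\ell_0$ balls no factor is lost: best subset selection is minimax optimal on every design, and any risk bound that depends on the sparsity pattern and is attained by some estimator can be turned into a sharp oracle inequality. One two-step least squares estimator achieves these rates simultaneously.
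\end{abstract}

\medskip
\noindent{\bf Mathematics Subject Classifications:} Primary 62G08; Secondary 62C20, 62J05, 52A23.

\noindent{\bf Key Words:} Aggregation, sparsity oracle inequalities, minimax rates, Lasso, best subset selection, Maurey's argument, local entropy.

\section{Introduction}

Sparsity oracle inequalities bound the risk of an estimator by the approximation error of a sparse linear combination plus a remainder. \citet{RT11} identified the best possible remainder in terms of the $\ell_0$ norm, the $\ell_1$ norm and the rank of the design matrix. Their Exponential Screening estimator attains it, with leading constant one, on every design. Their lower bound, on the other hand, requires a restricted isometry property, and those of \citet{RWY11} also restrict the design. These rates are therefore optimal for the least favorable designs. They need not be optimal for the design at hand. For the dictionary of step functions on a regular grid, for instance, the $\ell_1$ remainder of \citet{RT11} is at least of order $n^{-1/2}$, while the minimax rate is $n^{-2/3}$ \citep{MG97}.

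This paper asks which oracle inequalities are possible for a given dictionary, and which estimators achieve them. Some parts of the answer are known. The minimax risk over a convex or star-shaped set is determined by its local entropy \citep{Ney23,PN24a}. The corresponding estimators are built from packings, are not tractable in general, and come without a sharp oracle inequality. Least squares over a convex set does satisfy a sharp oracle inequality \citep{Bel18}, but it can be suboptimal by a power of $n$ \citep{Cha14,PN24b}. For $\ell_1$ balls, \citet{Bel19} computed the worst-case size of its remainder, and \citet{DHL17} showed that correlations between the columns can reduce the error of the Lasso. The closest result to ours is due to \citet{Zha13}. He constructed a polynomial-time estimator that is, for every design, within a logarithmic factor of the minimax risk over an $\ell_1$ ball in the well-specified model.

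Let $r$ denote one plus the minimax risk of the class under consideration, for the given design, in units of $\sigma^2/n$. We prove the following, with no condition on the design.
\begin{itemize}
\item[(i)] Least squares over an $\ell_1$ ball satisfies a sharp oracle inequality with remainder of order $r(\log\log M)^{3/2}+\sqrt{r\log M}$ (Theorem~\ref{TH:l1}). The second term cannot be dropped, and the factor in the first cannot be made $o(\log\log M)$, whatever the estimator (Theorem~\ref{TH:price}).
\item[(ii)] Over an $\ell_0$ ball, and more generally over any closed cone, least squares is minimax optimal up to a numerical constant. A sharp oracle inequality holds at the same rate (Theorem~\ref{TH:cone}). This gives a necessary and sufficient condition for a function of the sparsity pattern to be an attainable remainder (Corollary~\ref{COR:iff}).
\item[(iii)] A single estimator attains these bounds for all sparsity levels and all radii. It is also within a factor $\sqrt{\log M}$ of $r$ on every intersection of an $\ell_0$ and an $\ell_1$ ball, and this factor cannot be improved in general (Theorem~\ref{TH:univ}).
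\end{itemize}
The main new tool is Lemma~\ref{LEM:mlm}, which is used for (i). The proof of (ii) combines classical tools with scale invariance.

Two limitations should be stated. The exponent of $\log\log M$ in (i) is only located between $1$ and $3/2$. Also, only the $\ell_1$ procedures run in polynomial time. We do not make the $\ell_0$ procedures tractable, and there is evidence that this is impossible on arbitrary designs \citep{ZWJ14,BDT24}.

Section~\ref{SEC:not} sets the notation. Section~\ref{SEC:est} defines the estimators and bounds their risk by a Gaussian complexity. Section~\ref{SEC:opt} compares this complexity with the minimax risk of the same design. Universal aggregation is treated in Section~\ref{SEC:univ} and computation in Section~\ref{SEC:impl}. The longer proofs are in the appendix.

\section{Model and notation}\label{SEC:not}

We observe $Y_i=\eta(x_i)+\sigma\xi_i$, $i=1,\dots,n$, where the $x_i$ are deterministic, the $\xi_i$ are i.i.d. standard Gaussian, and $\sigma>0$ is known. A dictionary $f_1,\dots,f_M$, $M\ge2$, defines the design matrix $\bX=(f_j(x_i))_{i,j}$, with columns $X_1,\dots,X_M$. No normalization is imposed. After dividing the data by $\sigma$ we may assume that $\sigma=1$, so that
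\[
\bY=\mu+\xi,\qquad \mu\in\R^n,\quad \xi\sim\cN(0,\bI).
\]
We write $|\cdot|$ for the Euclidean norm and $B(z,t)$ for the closed ball with center $z$ and radius $t$. To return to the empirical norm and to general $\sigma$, multiply all risks by $\sigma^2/n$ and replace the radius $\delta$ below by $\delta/\sigma$.

A sparsity pattern is a set $p\subset\{1,\dots,M\}$. We denote by $|p|$ its size, by $\bX_p$ the corresponding submatrix, by $V_p$ the span of its columns, and by $\Pi_p$ the orthogonal projector onto $V_p$. For $1\le S\le M$ and $0\le\delta\le\infty$, set
\[
\cT_{S,\delta}=\{\bX\theta:\ |\theta|_0\le S,\ |\theta|_1\le\delta\},\qquad K_\delta=\cT_{M,\delta}.
\]
A set $\cT$ is \emph{star-shaped} if $t\cT\subset\cT$ for all $t\in[0,1]$, and is a \emph{cone} if this holds for all $t\ge0$. A set is \emph{$\eps$-separated} if its points are at mutual distances greater than $\eps$. The letters $c,C,C_1$ denote positive numerical constants, and
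\[
\Lambda=\log(2M),\qquad \lambda=1+\log\Lambda .
\]

For a nonempty set $\cT\subset\R^n$, the minimax risk and the optimal rate of aggregation are
\[
R(\cT)=\inf_{\hat\mu}\sup_{\mu\in\cT}\E|\hat\mu-\mu|^2,\qquad
\Delta(\cT)=\inf_{\hat\mu}\sup_{\mu\in\R^n}\big\{\E|\hat\mu-\mu|^2-\dist^2(\mu,\cT)\big\}.
\]
Clearly $R(\cT)\le\Delta(\cT)$. We put $r(\cT)=1+R(\cT)$. Upper bounds will be expressed through the offset complexity \citep[cf.][]{LRS15}
\[
\omega(\cT)=\sup_{z\in\R^n}\ \E\sup_{v\in\cT}\big\{2\langle\xi,v-z\rangle-|v-z|^2\big\}.
\]
It is increasing in $\cT$. If $\Pi$ is an orthogonal projector, then $2\langle\xi,\Pi u\rangle-|\Pi u|^2\le|\Pi\xi|^2$ for all $u$, and hence
\begin{equation}\label{EQ:proj}
\omega(\cT)\le\rk(\Pi)+\omega\big((\bI-\Pi)\cT\big).
\end{equation}
In particular $\omega(\cT)\le n$. We also use the standard bound
\begin{equation}\label{EQ:max}
\E\max_{a\in A}\langle\xi,a\rangle\le\rho\sqrt{2\log N}
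\end{equation}
for a set $A$ of at most $N$ points of norm at most $\rho$.

\section{Least squares and two-step least squares}\label{SEC:est}

The following lemma is standard.

\begin{lem}\label{LEM:ls}
Let $\cT$ be closed and star-shaped, and let $\hat v\in\argmin_{v\in\cT}|\bY-v|^2$. Then $\E|\hat v-\mu|^2\le4\omega(\cT)$ for all $\mu\in\cT$. If $\cT$ is convex, then for all $\mu\in\R^n$,
\[
\E|\hat v-\mu|^2\le\dist^2(\mu,\cT)+\omega(\cT).
\]
\end{lem}
{\sc Proof.} If $\mu\in\cT$, the vector $u=(\hat v-\mu)/2$ satisfies $|u|^2\le\langle\xi,u\rangle$. Hence $|u|^2\le2\langle\xi,u\rangle-|u|^2$, and the first claim follows because $\hat v/2\in\cT$. If $\cT$ is convex and $z\in\cT$, then $|\bY-\hat v|^2+|\hat v-z|^2\le|\bY-z|^2$. Expanding the squares gives the second claim. \epr

For sets that are not convex, and for adaptation, we use a second least squares step. Let $(\cT_m)$ be a finite family of closed star-shaped sets. Choose numbers $\omega_m\ge\omega(\cT_m)$ and $L_m$ with $\sum_me^{-L_m}\le1$. Define
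\[
\pen(v)=\min\{24\omega_m+48L_m:\ v\in\cT_m\},\qquad F(v)=|\bY-v|^2+\pen(v),
\]
with $\min\emptyset=\infty$. The \emph{two-step least squares estimator} is $\hat\mu=(v_1+v_2)/2$, where
\begin{equation}\label{EQ:two}
v_1\in\argmin_vF(v),\qquad v_2\in\argmin_v\Big\{F(v)-\tfrac18|v-v_1|^2\Big\}.
\end{equation}
It is a penalized variant of the star estimator of \citet{Aud07} and of the greedy $Q$-aggregation of \citet{DRZ12}.

\begin{thm}\label{TH:two}
For all $\mu\in\R^n$,
\begin{equation}\label{EQ:oi}
\E|\hat\mu-\mu|^2\le\min_m\big\{\dist^2(\mu,\cT_m)+24\omega_m+48L_m\big\}.
\end{equation}
Moreover, with probability at least $1-\alpha$, the loss $|\hat\mu-\mu|^2$ is at most the right-hand side of \eqref{EQ:oi} plus $48\log(1/\alpha)$.
\end{thm}
{\sc Proof.} Fix $z$ with $\pen(z)<\infty$, and put $a=|v_1-z|$, $b=|v_1-v_2|$. By \eqref{EQ:two}, $F(v_1)\le F(v_2)\le F(z)+(b^2-a^2)/8$. Thus, for $i=1,2$,
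\[
|v_i-\mu|^2\le|z-\mu|^2+\pen(z)+2\langle\xi,v_i-z\rangle-\pen(v_i)+(b^2-a^2)/8 .
\]
We average over $i$ and use
\[
|\hat\mu-\mu|^2=\tfrac12\sum_i|v_i-\mu|^2-\tfrac14b^2,\qquad \tfrac12\sum_i|v_i-z|^2\le\tfrac32(a^2+b^2).
\]
This gives $|\hat\mu-\mu|^2\le|z-\mu|^2+\pen(z)+Z$, where
\[
Z=\max_m\,(Z_m-24\omega_m-48L_m),\qquad Z_m=\sup_{v\in\cT_m}\Big\{2\langle\xi,v-z\rangle-\tfrac1{12}|v-z|^2\Big\}.
\]
With $U=(\cT_m-z)/24$ we have $Z_m/48=\sup_{u\in U}\{\langle\xi,u\rangle-|u|^2\}$.

The dual form of Talagrand's transportation inequality \citep{BG99} states that
\[
\log\E\exp\inf_y\big\{f(y)+|\xi-y|^2/2\big\}\le\E f(\xi)
\]
whenever $f(\xi)$ is integrable. Take $f(y)=\sup_{u\in U}\{\langle y,u\rangle-|u|^2/2\}$. The infimum is then at least $Z_m/48$. Also $\E f(\xi)\le\omega_m/2$, because $\cT_m/24\subset\cT_m$. Therefore $\E e^{Z/48}\le\sum_me^{-L_m}\le1$. The two claims follow from the Jensen and Markov inequalities. \epr

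\section{Optimality for a given design}\label{SEC:opt}

By Theorem~\ref{TH:two} with a single set, $R(\cT)\le\Delta(\cT)\le24\omega(\cT)$ for every closed star-shaped $\cT$. We now bound $\omega(\cT)$ from above in terms of $R(\cT)$. Each such bound is a minimax lower bound that holds without any condition on the design.

\subsection{The $\ell_0$ balls}

\begin{thm}\label{TH:cone}
For every closed cone $\cT\subset\R^n$ we have $\omega(\cT)\le C\,r(\cT)$. If $\cT\ne\{0\}$, then $R(\cT)$, $\Delta(\cT)$, $\omega(\cT)$ and the maximal risk of least squares over $\cT$ are within numerical factors of one another.
\end{thm}
{\sc Proof.} By Lemma~\ref{LEM:fano}, for every $\eps>0$, the part of $\cT$ in any ball of radius $2\eps$ is covered by $e^{44r(\cT)}$ balls of radius $\eps$. Lemma~\ref{LEM:doub} then gives $\omega(\cT)\le Cr(\cT)$. A nonzero cone contains a half-line, so $R(\cT)\ge1$ and $r(\cT)\le2R(\cT)$. We conclude with Lemma~\ref{LEM:ls}. \epr

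The theorem covers the closure of any model with a free linear output layer, including models built on infinite dictionaries. For sparse regression it gives explicit bounds.

\begin{cor}\label{COR:bss}
For every $\bX\neq0$ and every $S$, best subset selection is minimax optimal over $\cT_{S,\infty}$ up to a numerical constant, and
\[
c\,\E\max_{|p|\le S}|\Pi_p\xi|^2\le R(\cT_{S,\infty})\le4\,\E\max_{|p|\le2S}|\Pi_p\xi|^2 .
\]
\end{cor}
{\sc Proof.} The first expectation is the value at $z=0$ of the quantity maximized in $\omega(\cT_{S,\infty})$. For the upper bound, the least squares error $u$ lies in some $V_p$ with $|p|\le2S$ and satisfies $|u|^2\le2\langle\xi,u\rangle$. \epr

We can now decide which sparsity oracle inequalities are possible for a given design. Let $\psi$ be any function from sparsity patterns to $[1,\infty)$. For $j\ge0$, let $\cU_j$ be the union of $\{0\}$ and of the spaces $V_p$ with $\psi(p)\le2^j$.

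\begin{cor}\label{COR:iff}
If some estimator has risk at most $\psi(p)$ on $V_p$ for every $p$, then $\omega(\cU_j)\le C2^j$ for all $j$. Conversely, if $\omega(\cU_j)\le A2^j$ for all $j$ and some $A\ge1$, then a two-step least squares estimator satisfies
\[
\E|\hat\mu-\mu|^2\le\min_p\big\{|\mu-\Pi_p\mu|^2+CA\psi(p)\big\}\qquad\text{for all }\mu\in\R^n .
\]
\end{cor}
{\sc Proof.} Under the first assumption $R(\cU_j)\le2^j$, and Theorem~\ref{TH:cone} applies. For the converse, use Theorem~\ref{TH:two} with the sets $\cU_j$, $2^j\le2\max\psi$, and with $\omega_j=A2^j$, $L_j=(j+1)\log2$. \epr

Thus, on every design, a bound in terms of the sparsity pattern that any estimator attains in the well-specified model is also attained by penalized least squares. With the second step, it holds as a sharp oracle inequality.

\subsection{The $\ell_1$ balls}

The following is our main result.

\begin{thm}\label{TH:l1}
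For every design and every $0<\delta<\infty$, with $r=r(K_\delta)$,
\begin{equation}\label{EQ:l1}
\omega(K_\delta)\le C\big(r\lambda^{3/2}+\sqrt{r\Lambda}\big).
\end{equation}
Consequently, the least squares estimator $\hat v$ over $K_\delta$ satisfies, for all $\mu\in\R^n$,
\[
\E|\hat v-\mu|^2\le\min_{|\theta|_1\le\delta}|\bX\theta-\mu|^2+C\big(r\lambda^{3/2}+\sqrt{r\Lambda}\big).
\]
\end{thm}

When $r\ge\Lambda$, the remainder is at most $Cr\lambda^{3/2}$. In this range the constrained Lasso is nearly minimax on every design, with no modification, and it remains so under misspecification.

The proof is in Subsection~\ref{SUB:l1}. Its idea is as follows. Maurey's argument \citep{Pis81} replaces a point of $K_\delta$ by an average of $m$ random columns. This approximation is unbiased, but it costs $\log M$ in entropy for each column, whatever the geometry of the dictionary. A net obtained from the minimax risk has nearly the right entropy, but rounding to it is biased, and the bias is exactly what $\omega$ detects. We remove the bias by rounding Maurey averages of doubling sizes and telescoping. Averages of $r/\log M$ columns can be described exactly. Averages of $r$ columns are accurate enough once a subspace of dimension at most $2r$ has been set aside. Only about $\log\log M$ doublings lie between the two.

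\subsection{Intersections of $\ell_0$ and $\ell_1$ balls}

\begin{thm}\label{TH:inter}
For every design and all $S,\delta$, with $r=r(\cT_{S,\delta})$, we have $\omega(\cT_{S,\delta})\le Cr\sqrt\Lambda$. If $S\ge2r$ and $\delta<\infty$, then even $\omega(K_\delta)\le Cr\sqrt\Lambda$.
\end{thm}
The proof is in Subsection~\ref{SUB:inter}.

\subsection{The price of leading constant one}

The extra factors in Theorems~\ref{TH:l1} and~\ref{TH:inter} are not an artifact of least squares.

\begin{thm}\label{TH:price}
\begin{itemize}
\item[(a)] There is a sequence of designs and radii with $M\to\infty$ such that $R(K_\delta)\ge\log M$ and
\[
\Delta(K_\delta)\ge c\,R(K_\delta)\log\log M .
\]
\item[(b)] For $\bX=\bI$, $n=M$ and every $S$, we have $R(\cT_{S,1})\le1$ and $\Delta(\cT_{S,1})\ge\sqrt{2\log M}-3$.
\end{itemize}
\end{thm}
The proof is in Subsection~\ref{SUB:price}. On the least favorable designs of \citet{RT11}, convex aggregation and estimation in the well-specified model have the same rate. Part (a) shows that this can fail for other designs, and Theorem~\ref{TH:l1} shows that it fails by very little.

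\section{Universal aggregation}\label{SEC:univ}

The problems of aggregation considered by \citet{Nem00}, \citet{Tsy03} and \citet{RT11} correspond to the sets $\cT_{S,\delta}$ in Table~\ref{TAB}. We solve them with one estimator.

For $1\le S\le M$ and $0\le j\le\lceil\log_2n\rceil$, let $\delta_{S,j}$ be the largest $\delta\in[0,\infty]$ such that $\omega(\cT_{S,\delta})\le2^j$. It exists by monotone convergence. Put $a_M=1/2$ and $a_S=1/(2S(S+1))$ for $S<M$. Let $\tilde\mu$ be the two-step least squares estimator for the sets $\cT_{S,\delta_{S,j}}$, with $\omega_{S,j}=2^j$ and $L_{S,j}=\log(2^{j+1}/a_S)$.

\begin{thm}\label{TH:univ}
For every design, all $S,\delta$ and all $\mu\in\R^n$,
\[
\E|\tilde\mu-\mu|^2\le\dist^2(\mu,\cT_{S,\delta})+C\Delta^*(S,\delta),
\]
where, with $r=r(\cT_{S,\delta})$,
\[
\Delta^*(S,\delta)=
\begin{cases}
r&\text{if }\delta=\infty,\\
r\lambda^{3/2}+\sqrt{r\Lambda}&\text{if }\delta<\infty\text{ and }S=M,\\
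r\sqrt\Lambda&\text{otherwise.}
\end{cases}
\]
With $48\log(1/\alpha)$ added, the bound holds for the loss with probability at least $1-\alpha$.
\end{thm}
{\sc Proof.} Apply Theorem~\ref{TH:two} with the smallest $j$ such that $\omega(\cT_{S,\delta})\le2^j$. The remainder is at most $C\{1+\omega(\cT_{S,\delta})+\log(1/a_S)\}$. If $S=M$ or $S<2r$, then $\log(1/a_S)\le Cr$, and we conclude by Theorems~\ref{TH:cone}, \ref{TH:l1} and~\ref{TH:inter}.

Suppose now that $2r\le S<M$. If $\delta<\infty$, we use the larger set $K_\delta$ and the second claim of Theorem~\ref{TH:inter}. If $\delta=\infty$, the set $\cT_{S,\infty}$ contains a subspace of dimension $\min(S,\rk(\bX))$, so this dimension is less than $r$. Hence $\rk(\bX)<S$ and $\cT_{S,\infty}=\cT_{M,\infty}$, a case already treated. \epr

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Problem & $(S,\delta)$ & Remainder of $\tilde\mu$, up to a constant\\ \hline\hline
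Linear & $(M,\infty)$ & $r$\\
Subset selection & $(D,\infty)$ & $r$\\
Convex & $(M,1)$ & $r\lambda^{3/2}+\sqrt{r\Lambda}$\\
Model selection & $(1,1)$ & $r\sqrt\Lambda$\\
$D$-convex & $(D,1)$ & $r\sqrt\Lambda$
\end{tabular}
\caption{Aggregation for a given dictionary. In each row, $r-1$ is the minimax risk of that problem for that dictionary. No estimator has a remainder below $r-1$.}\label{TAB}
\end{table}

Nothing is lost in the worst case. By Theorem~3.1 of \citet{RT11}, $r(\cT_{S,\infty})$ is at most a constant times $1+\min\{\rk(\bX),S\log(1+eM/S)\}$. Hence $\tilde\mu$ satisfies their $\ell_0$ oracle inequality, up to a constant in the remainder. By their Maurey lemma it then satisfies their $\ell_1$ inequality as well.

\section{Implementation for $\ell_1$ balls}\label{SEC:impl}

The estimator of Theorem~\ref{TH:l1} solves one convex quadratic program. The complexity of $K_\delta$ is also computable. Set
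\[
\omega_0(\delta)=\E\sup_{v\in K_\delta}\{2\langle\xi,v\rangle-|v|^2\}=\E\{|\xi|^2-\dist^2(\xi,K_\delta)\}.
\]
Then $\omega_0(\delta)\le\omega(K_\delta)\le2\omega_0(\delta)$. Indeed, replacing $z$ by its projection onto $K_\delta$ can only increase the expectation that defines $\omega$. After this replacement $v-z=2u$ with $u\in K_\delta$, and $4\langle\xi,u\rangle-4|u|^2\le2(2\langle\xi,u\rangle-|u|^2)$.

The variable averaged in $\omega_0(\delta)$ lies between $0$ and $|\xi|^2$. Polynomially many simulations therefore give $\omega_0(\delta)$ to within $1$, with high probability. By Lemma~\ref{LEM:ls} and Theorem~\ref{TH:l1}, this determines the minimax risk of any design up to a factor $C\lambda^{3/2}$ in the range $r\ge\Lambda$.

To adapt to $\delta$, keep only the sets with $S=M$ in Section~\ref{SEC:univ}, and calibrate their radii up to constants with $\omega_0$. Each step of \eqref{EQ:two} then consists of $O(\log n)$ projections onto convex sets. The first step projects $\bY$ and the second projects $(8\bY-v_1)/7$.

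\section{Appendix}

\subsection{Two consequences of a small minimax risk}

The first lemma is the usual Fano bound combined with scaling \citep[cf.][]{Ney23,PN24a}.

\begin{lem}\label{LEM:fano}
Let $\cT$ be star-shaped, $r=r(\cT)$ and $\eps\ge4\sqrt r$. For every $z\in\R^n$, an $\eps$-separated subset of $\cT\cap B(z,2\eps)$ has at most $e^{44r}$ points. Hence $\cT\cap B(z,2^l\eps)$ is covered by $e^{44rl}$ balls of radius $\eps$, for every integer $l\ge0$. If $\cT$ is a cone, the same holds for all $\eps>0$.
\end{lem}
{\sc Proof.} Take $N\ge2$ such points and multiply them, and $z$, by $4\sqrt r/\eps$. They remain in $\cT$, so we may assume that $\eps=4\sqrt r$. Some estimator has risk at most $r$ on $\cT$. The test that selects the point nearest to this estimator errs with probability at most $r/(\eps/2)^2=1/4$. The Kullback--Leibler divergence of each hypothesis from $\cN(z,\bI)$ is at most $2\eps^2=32r$. Fano's inequality gives $\frac34\log N\le32r+\log2$, whence $\log N\le44r$. A maximal separated subset is a covering, and the second claim follows by induction on $l$. \epr

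The second lemma finds a few columns whose span is close to all the others. The distance to such a span is the quantity studied by \citet{DHL17}, and \citet{Zha13} obtained a related lower bound in terms of Kolmogorov widths. We use a regularized form of the classical maximal volume argument.

We need the matrix van Trees inequality \citep{GL95}. Let $\mu=\bX_q\theta$, where the coordinates of $\theta$ are independent with density $a^{-1}\cos^2(\pi t/2a)$ on $[-a,a]$. Then every estimator has Bayes risk at least
\begin{equation}\label{EQ:vt}
\mathrm{tr}\big\{\bX_q(\bX_q^\top\bX_q+\pi^2a^{-2}\bI)^{-1}\bX_q^\top\big\}=\sum_{j\in q}X_j^\top(\bX_q\bX_q^\top+\pi^2a^{-2}\bI)^{-1}X_j .
\end{equation}

\begin{lem}\label{LEM:vol}
Let $0<\delta<\infty$ and $r=r(\cT_{S,\delta})$, and assume that $S\ge\min(2r,M)$. Put $d=2\pi r/\delta$. There is a pattern $p$ with $|p|<2r$ such that $G=d^2\bI+\bX_p\bX_p^\top$ satisfies
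\[
X_j^\top G^{-1}X_j\le1,\qquad j=1,\dots,M.
\]
In particular, $|(\bI-\Pi_p)X_j|\le d$ for all $j$.
\end{lem}
{\sc Proof.} Let $p$ maximize $2^{-|p|}\det(d^2\bI+\bX_p\bX_p^\top)$. Adding an index $j\notin p$ multiplies the determinant by $1+X_j^\top G^{-1}X_j$, so $X_j^\top G^{-1}X_j\le1$. For $j\in p$ the same bound follows from $G\succeq X_jX_j^\top$. The last claim follows from $G^{-1}\succeq d^{-2}(\bI-\Pi_p)$.

Removing an index $j\in p$ multiplies the determinant by $1-X_j^\top G^{-1}X_j$, so $X_j^\top G^{-1}X_j\ge1/2$ for $j\in p$. Suppose that $|p|\ge2r$, and take $q\subset p$ with $|q|=\lfloor2r\rfloor$. Then $|q|\le S$, and with $a=\pi/d$ we have $|q|a\le\delta$. The prior in \eqref{EQ:vt} is thus supported on $\cT_{S,\delta}$. Since $d^2\bI+\bX_q\bX_q^\top\preceq G$, we obtain $R(\cT_{S,\delta})\ge|q|/2>r-1/2$. This contradicts the definition of $r$. \epr

\subsection{Two bounds on the complexity}

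\begin{lem}\label{LEM:doub}
Let $D\ge1$. Assume that, for all $z\in\R^n$ and $\eps>0$, the set $\cV\cap B(z,2\eps)$ is covered by $e^D$ balls of radius $\eps$. Then $\omega(\cV)\le CD$.
\end{lem}
{\sc Proof.} Fix $z$, and let $W(t)\ge0$ be the supremum of $\langle\xi,v-z\rangle$ over $v\in(\cV\cup\{z\})\cap B(z,t)$. This set is covered by $1+e^{lD}$ balls of radius $2^{-l}t$. Dudley's entropy bound gives $\E W(t)\le C_1t\sqrt D$, with $C_1\ge1$. Put $t_l=2^l\cdot16C_1\sqrt D$. Splitting $\cV$ according to the distance to $z$,
\[
\sup_{v\in\cV}\{2\langle\xi,v-z\rangle-|v-z|^2\}\le2W(t_0)+\sum_{l\ge1}\big(2W(t_l)-t_l^2/4\big)_+ .
\]
The first term has expectation at most $CD$. Next, $\E W(t_l)\le t_l^2/16$, and $W(t_l)$ is a $t_l$-Lipschitz function of $\xi$. By Gaussian concentration, the $l$th term of the sum has expectation at most
\[
2\int_{t_l^2/16}^\infty e^{-s^2/(2t_l^2)}\,ds\le32e^{-t_l^2/512}.
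\]
The sum of these bounds is at most a numerical constant. \epr

The next lemma is the multilevel form of Maurey's argument. The device of splitting a sample into halves and telescoping comes from multilevel Monte Carlo, where it is used to remove the bias of a function of an empirical mean \citep{Gil08,BlG15}.

\begin{lem}\label{LEM:mlm}
Let $A\subset\R^n$ consist of at most $N$ points of norm at most $\rho$. Assume that $\conv(A)$ is covered by at most $e^H$ balls of radius $\eps$. Then, for all integers $m\ge1$ and $J\ge0$,
\[
\omega(\conv(A))\le4H+\eps^2+\frac{\rho^2}{2^Jm}+2\eps\sqrt{2m\log N}+4J\eps\sqrt{6H}.
\]
\end{lem}
{\sc Proof.} Let $\cV$ be the set of centers. Fix a measurable map $Q:\conv(A)\to\cV$ with $|Q(y)-y|\le\eps$. Fix $z\in\R^n$ and define
\begin{align*}
Z_0&=\max\big\{\langle\xi,y-Q(y)\rangle:\ y\text{ is an average of }m\text{ points of }A\big\},\\
Z_1&=\max\big\{\langle\xi,u\rangle:\ u=\tfrac12(y+y')-y'',\ \ y,y',y''\in\cV,\ |u|\le2\eps\big\},\\
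Z_2&=\max_{y\in\cV}\big\{2\langle\xi,y-z\rangle-\tfrac12|y-z|^2\big\}.
\end{align*}
By \eqref{EQ:max}, $\E Z_0\le\eps\sqrt{2m\log N}$ and $\E Z_1\le2\eps\sqrt{6H}$. Also $\E e^{Z_2/4}\le e^H$, so $\E Z_2\le4H$.

Now fix $\xi$ and $v\in\conv(A)$. Draw i.i.d. points of $A$ with mean $v$, and write $\cE$ for the expectation over this draw. Let $y_i$ be the average of the first $2^im$ points, and let $y_i'$ be the average of the next $2^im$. Then $y_{i+1}=(y_i+y_i')/2$, so the vector
\[
u_i=\tfrac12\big(Q(y_i)+Q(y_i')\big)-Q(y_{i+1})
\]
has norm at most $2\eps$. Since $y_i$ and $y_i'$ have the same law, $\cE u_i=\cE Q(y_i)-\cE Q(y_{i+1})$. Telescoping and using $\cE y_0=v$, we get the exact identity
\[
v=\cE\big[y_0-Q(y_0)\big]+\sum_{i=0}^{J-1}\cE u_i+\cE Q(y_J).
\]
Hence
\[
2\langle\xi,v-z\rangle\le2Z_0+2JZ_1+Z_2+\tfrac12\,\cE|Q(y_J)-z|^2 .
\]
Finally,
\[
\tfrac12\,\cE|Q(y_J)-z|^2\le\eps^2+\cE|y_J-z|^2\le\eps^2+|v-z|^2+\frac{\rho^2}{2^Jm}.
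\]
The variables $Z_0,Z_1,Z_2$ do not depend on $v$. It remains to take the supremum over $v$ and the expectation over $\xi$. \epr

\subsection{Proof of Theorem~\ref{TH:l1}}\label{SUB:l1}

After rescaling the columns we may assume that $\delta=1$. Write $K=K_1=\conv\{\pm X_j\}$. Take $p$, $G$ and $d=2\pi r$ from Lemma~\ref{LEM:vol}, and put $P=\bI-\Pi_p$ and $\|y\|_G^2=y^\top G^{-1}y$. By \eqref{EQ:proj},
\begin{equation}\label{EQ:split}
\omega(K)\le2r+\omega(PK).
\end{equation}

\underline{Step 1: a coarse covering of $K$.} Let $t=\sqrt{2\Lambda}>1$. We claim that $K$ is covered by at most $e^r$ balls of radius $t/\sqrt r$ for the norm $\|\cdot\|_G$. Recall that $\|X_j\|_G\le1$. If $r<\Lambda$, the ball centered at $0$ suffices. Otherwise let $m_0=\lfloor r/\Lambda\rfloor\ge r/(2\Lambda)$. By Maurey's argument in the Euclidean norm $\|\cdot\|_G$, each point of $K$ is within $m_0^{-1/2}\le t/\sqrt r$ of an average of $m_0$ vectors $\pm X_j$. There are at most $(2M)^{m_0}\le e^r$ such averages.

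\underline{Step 2: a fine covering of $PK$.} Let $v\in K$ belong to the ball of Step~1 with center $v_0$. Set $\beta=\bX_p^\top G^{-1}(v-v_0)$ and $w=d^2G^{-1}(v-v_0)$. Then
\[
v=v_0+\bX_p\beta+w,\qquad |\beta|^2+d^{-2}|w|^2=\|v-v_0\|_G^2\le t^2/r .
\]
The ball of radius $t/\sqrt r$ in $\R^{|p|}$ is covered by $(1+2\sqrt2\,t)^{2r}$ balls of radius $(2r)^{-1/2}$. Write $\beta=\beta_0+\beta'$, where $\beta_0$ is the center of such a ball containing $\beta$. Since $|p|<2r$, we have $|\beta'|_1\le1$. Therefore
\[
v'=\tfrac12(v-\bX_p\beta')\in K,\qquad \big|v'-\tfrac12(v_0+\bX_p\beta_0)\big|=\tfrac12|w|\le\pi t\sqrt r .
\]
For fixed $(v_0,\beta_0)$, Lemma~\ref{LEM:fano} covers all such $v'$ by $\exp(44r\lceil\log_2t\rceil)$ balls of radius $4\sqrt r$. Moreover $Pv=2Pv'$. Multiplying the three counts, we find that $PK$ is covered by at most $e^H$ balls of radius $\eps$, where
\[
\eps=8\sqrt r,\qquad H=r+2r\log(1+2\sqrt2\,t)+44r\lceil\log_2t\rceil\le Cr\lambda .
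\]

\underline{Step 3: multilevel approximation.} Apply Lemma~\ref{LEM:mlm} with $A=\{\pm PX_j\}$, $N=2M$, $\rho=2\pi r$, $m=\lceil r/\Lambda\rceil$ and $J=\lceil\log_2\Lambda\rceil$. Then $2^Jm\ge r$, $m\log N\le r+\Lambda$ and $J\le C\lambda$. Thus
\[
\omega(PK)\le C\big(r\lambda+\sqrt{r(r+\Lambda)}+\lambda\sqrt r\,\sqrt{r\lambda}\big).
\]
Together with \eqref{EQ:split}, this proves \eqref{EQ:l1}. The oracle inequality follows from Lemma~\ref{LEM:ls}. \epr

The extra factor $\sqrt\lambda$ comes from Step~2 alone. If $K$ itself is covered by $e^{Cr}$ balls of radius $C\sqrt r$, then Step~3 gives \eqref{EQ:l1} with $\lambda$ in place of $\lambda^{3/2}$.

\subsection{Proof of Theorem~\ref{TH:inter}}\label{SUB:inter}

The case $\delta=0$ is trivial, and the case $\delta=\infty$ is covered by Theorem~\ref{TH:cone}. Let $0<\delta<\infty$.

\underline{Case 1: $S\ge2r$.} Take $p$ from Lemma~\ref{LEM:vol} and put $P=\bI-\Pi_p$. The set $PK_\delta$ is the convex hull of $2M$ points of norm at most $2\pi r$. We drop the quadratic term in $\omega(PK_\delta)$ and use \eqref{EQ:proj} and \eqref{EQ:max}. This gives
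\[
\omega(\cT_{S,\delta})\le\omega(K_\delta)\le2r+4\pi r\sqrt{2\Lambda}.
\]

\underline{Case 2: $S<2r$.} Let $\eps=4\sqrt r$, and let $\cV$ be a maximal $\eps$-separated subset of $\cT_{S,\delta}$. By Lemma~\ref{LEM:fano}, $\cV$ satisfies the assumption of Lemma~\ref{LEM:doub} with $D=44r$. At scales below $\eps$ this holds because a ball of radius $2\eps$ contains at most $e^{44r}$ points of $\cV$. The assumption is invariant under scaling, so $\omega(\cV/2)\le Cr$.

Write $v\in\cT_{S,\delta}$ as $y+u$ with $y\in\cV$ and $|u|\le\eps$. Then $u\in V_p$ for some $|p|\le2S$, and $|v-z|^2\ge\frac12|y-z|^2-\eps^2$. Hence
\[
\omega(\cT_{S,\delta})\le2\omega(\cV/2)+\eps^2+2\eps\,\E\max_{|p|\le2S}|\Pi_p\xi| .
\]
The maximum may be restricted to at most $M^{2S}$ patterns. By Gaussian concentration, its expectation is at most $\sqrt{2S}+\sqrt{4S\log M}\le C\sqrt{r\Lambda}$. \epr

\subsection{Proof of Theorem~\ref{TH:price}}\label{SUB:price}

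Let $\mu$ be a bounded random vector and $\mu'$ an independent copy. We first show that every estimator satisfies
\begin{equation}\label{EQ:bayes}
\E|\hat\mu-\mu|^2\ge\E|\mu|^2-2\log\E e^{2\langle\mu,\mu'\rangle}.
\end{equation}
Let $P_s$ be the law of $\sqrt s\mu+\xi$, and put $g(s)=\E|\E[\mu\mid\sqrt s\mu+\xi]|^2$. The function $g$ is nondecreasing, and the Bayes risk in our model is $\E|\mu|^2-g(1)$. The identity of \citet{GSV05} between mutual information and mean squared error can be written as $\mathrm{KL}(P_s,P_0)=\frac12\int_0^sg$. Therefore
\[
g(1)\le2\,\mathrm{KL}(P_2,P_0)\le2\log\big(1+\chi^2(P_2,P_0)\big)=2\log\E e^{2\langle\mu,\mu'\rangle},
\]
which proves \eqref{EQ:bayes}.

\underline{Proof of (b).} The zero estimator shows that $R(\cT_{S,1})\le1$. Let $\mu=ae_u$, where $e_u$ is a uniformly chosen coordinate vector and $a^2=\frac12\log M$. Then $\E e^{2\langle\mu,\mu'\rangle}\le2$ and $\dist^2(\mu,\cT_{S,1})\le|\mu-e_u|^2=|\mu|^2-2a+1$. By \eqref{EQ:bayes}, $\Delta(\cT_{S,1})\ge2a-1-2\log2$.

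\underline{Proof of (a): the design.} Fix a large integer $J$, and take $k=16^J$ disjoint rooted trees of depth $J$. Each node at depth $t-1$ has $\lceil e^{4^t}\rceil$ children. The number $B_t$ of nodes at depth $t$ in one tree satisfies $B_t\le e^{2\cdot4^t}$, and $B_t\ge e^{4^t}$ for $t\ge1$. The coordinates of $\R^n$ are indexed by the nodes, and the columns by the leaves. The leaf with root-to-leaf path $u_0,\dots,u_J$ gives the column $\sum_{t=0}^J2^{-t}e_{u_t}$. Take $\delta=k$. We have $M=kB_J$, so $\log M\le3\cdot4^J$ and $\log\log M\le2J$ for large $J$.

\underline{The minimax risk.} Choose one leaf in each tree and apply \eqref{EQ:vt} with $a=1$. These columns are orthogonal and have norm at least one. Hence $R(K_\delta)\ge k/11\ge\log M$ for large $J$.

For an upper bound, apply soft thresholding at level $\tau_t=\sqrt{6\cdot4^t}$ to each coordinate of depth $t$. Its risk at a mean $x$ is at most $e^{-\tau_t^2/2}+\min(x^2,1+\tau_t^2)$ \citep{DJ94}. The first terms sum to at most $k\sum_tB_te^{-3\cdot4^t}\le k$.

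Let $\mu=\bX\theta$ with $|\theta|_1\le k$. For a node $u$ of depth $t$, let $m(u)$ be the sum of $|\theta_j|$ over the leaves below $u$, and put $y(u)=4^{-t}m(u)$. Since $|\mu_u|\le2^{-t}m(u)$, the second term at $u$ is at most
\[
7m(u)\min\{y(u),1/y(u)\}.
\]
Along any root-to-leaf path, $y$ decreases by a factor at least $4$ at each step. The sum of $\min(y,1/y)$ along the path is therefore at most $8/3$. Writing $m(u)$ as a sum over leaves and exchanging the summations, we see that the second terms add up to at most $(56/3)|\theta|_1$. Thus $R(K_\delta)\le20k$.

\underline{The rate of aggregation.} In each tree, independently, choose a uniform random leaf, with path $u_0,\dots,u_J$. Let $\mu$ be the sum over the trees of $\sum_{t=1}^J2^{t-1}e_{u_t}$, and let $v\in K_\delta$ be the sum of the $k$ chosen columns. Then
\[
|\mu|^2-|\mu-v|^2=2\langle\mu,v\rangle-|v|^2\ge k(J-4/3).
\]
In one tree, two independent paths agree down to depth $t\ge1$ with probability at most $e^{-4^t}$. If they agree exactly to depth $t$, the tree contributes at most $4^t/3$ to $\langle\mu,\mu'\rangle$. Therefore
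\[
\E e^{2\langle\mu,\mu'\rangle}\le\Big(1+\sum_{t\ge1}e^{-4^t/3}\Big)^k\le2^k .
\]
By \eqref{EQ:bayes}, $\Delta(K_\delta)\ge k(J-4/3-2\log2)\ge k(J-3)$. Since $R(K_\delta)\le20k$ and $\log\log M\le2J$, the claim follows. \epr

\end{document}
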